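\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\def\GG{\mathcal{G}}
\def\F{\mathbb{F}_2}
\DeclareMathOperator{\rk}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Embeddability of families of graphs and pseudocircles\\ into arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colin de Verdi\`ere, Medina, Rold\'an-Pensado and Salazar showed that embeddability into the orientable surface of genus $g$ is decided by subfamilies of size $4g+5$ for families of connected graphs in which one member meets all the others, and by subfamilies of size $4g+4$ for arrangements of pseudocircles. We treat arbitrary families of connected graphs and all closed surfaces. Let $\kappa=2g+2$ for the orientable surface of genus $g$, and $\kappa=k+1$ for the surface with $k$ crosscaps. If the intersection graph has connected domination number at most $d$ and independence number at most $\alpha$, the optimal size is exactly $2\kappa+\min\{d,2\alpha-2\}$. There is one exception: for the projective plane and $\alpha=1$ it is five rather than four, even for pseudocircles. We also prove that, for simple arrangements of pseudocircles, subarrangements of bounded size decide embeddability even when no rotation system is prescribed.
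\end{abstract}

\section{Introduction}

Ortner~\cite{ortner} discovered that whether an arrangement of pseudocircles fits on the sphere can be read off from its quadruples. Colin de Verdi\`ere, Medina, Rold\'an-Pensado and Salazar~\cite{cmrs} extended this to all orientable surfaces, and to families of graphs in which one member meets every other. Their bounds are tight, but they need three assumptions: the surface is orientable, some member meets all the others, and a rotation system is given. We remove the first two and find the exact bound. For pseudocircles we also remove the third.

We use the standard language of graphs on surfaces~\cite{mt}. We write $S_g$ ($g\ge0$) for the sphere with $g$ handles and $N_k$ ($k\ge1$) for the sphere with $k$ crosscaps. Their \emph{Euler genera} are $2g$ and $k$. Put
\[
\kappa(S_g)=2g+2,\qquad \kappa(N_k)=k+1 .
\]
A \emph{ribbon graph} is a finite graph with a rotation system and a set of \emph{twisted} edges. Replacing vertices by discs and edges by bands gives its \emph{ribbon surface}. Reversing the rotation at a vertex while toggling the twists of its non-loop edges does not change this surface. The graph is \emph{embeddable} into a closed surface $S$ if its ribbon surface is. When $S=S_g$ and no edge is twisted, this is the notion used in~\cite{cmrs}.

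\medskip
\noindent{\bf Remark.} \emph{In Sections~\ref{sec:prop} and~\ref{sec:thm}, a \emph{family} $\GG$ is a finite collection of connected subgraphs of a ribbon graph. Its members may share vertices and edges. A family is called embeddable if its union $\bigcup\GG$ is, with the inherited rotations and twists.}
\medskip

The \emph{intersection graph} $\Gamma$ of $\GG$ has the members as vertices, two being adjacent if they share a vertex. Let $\alpha(\GG)$ be its independence number, the largest number of pairwise disjoint members. A \emph{backbone} is a subfamily that meets every component of $\Gamma$ in a connected dominating set, and $d(\GG)$ is the least size of a backbone. The following is our main theorem.

\begin{theorem}\label{thm:main}
Let $S$ be a closed surface and let $d,\alpha\ge1$. Put $h=5$ if $S=N_1$ and $\alpha=1$, and
\[
h=2\kappa(S)+\min\{d,\,2\alpha-2\}
\]
otherwise. A family $\GG$ with $d(\GG)\le d$ and $\alpha(\GG)\le\alpha$ is embeddable into $S$ if and only if each subfamily with at most $h$ members is. For all $S$, $d$ and $\alpha$, this fails with $h-1$ in place of $h$, even for simple closed curves any two of which are disjoint or cross twice.
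\end{theorem}

A \emph{pseudocircle} is a simple closed curve. In an \emph{arrangement of pseudocircles}, every two curves have exactly two common points, and both are crossings. The best earlier result is the following. Its second part for $g=0$ is Ortner's theorem.

\begin{theorem}[\cite{cmrs}]\label{thm:old}
For embeddability into $S_g$, it suffices to test subfamilies of size at most $4g+5$ if some member meets all the others, and of size at most $4g+4$ if the family is an arrangement of pseudocircles. Both numbers are optimal.
\end{theorem}

These bounds are the cases $d=1$ and $\alpha=1$ of Theorem~\ref{thm:main} for $S=S_g$. The proof of the second one in~\cite{cmrs} relies on Ortner's case analysis, which is specific to pseudocircles. We do not use that analysis, and the case $\alpha=1$ shows that pairwise intersection is all that matters.

\begin{theorem}\label{thm:pair}
For families of pairwise intersecting connected graphs, embeddability into $S$ is decided by the subfamilies of size at most
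\[
4g+4\ \text{ if } S=S_g,\qquad 5\ \text{ if } S=N_1,\qquad 2k+2\ \text{ if } S=N_k \text{ and } k\ge2 .
\]
Each of these numbers is optimal for arrangements of pseudocircles.
\end{theorem}

Next we forget the rotation system. An \emph{unsigned arrangement} is an abstract $4$-regular graph whose edges are partitioned into cycles, called \emph{curves}, any two of which share exactly two vertices. It records only the cyclic order of the crossings along each curve. As in~\cite{ortner}, no three curves pass through one point. It is \emph{realizable} in $S$ if the graph can be embedded into $S$ so that the two curves through each vertex cross there. Subarrangements are obtained by deleting curves and suppressing vertices of degree two. Different subarrangements may now be realized in incompatible ways, so the next result is not a special case of the previous ones.

\begin{theorem}\label{thm:unsigned}
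For every closed surface $S$, of Euler genus $k$, there is a number $f(S)\le 2^{O((k+1)^4)}$ such that an unsigned arrangement is realizable in $S$ if and only if each subarrangement with at most $f(S)$ curves is.
\end{theorem}

Our proofs go through the intersection form. For a ribbon graph $G$, the cycle space $Z(G)$ over $\F$ is the first homology group of the ribbon surface. It therefore carries a symmetric bilinear intersection form $\omega$, which restricts to the corresponding form on each subgraph. The map $w(x)=\omega(x,x)$ is linear, and counts the twisted edges of $x$ modulo two. So the ribbon surface is orientable exactly when $\omega$ is \emph{alternating}, that is, $w=0$. If the boundary circles are capped with discs, the Euler genera of the resulting closed surfaces add up to $\rk\omega$; see Mohar~\cite{mohar}. Hence
\begin{equation}\label{eq:crit}
\begin{aligned}
G\text{ embeds into }S_g&\iff w=0\text{ and }\rk\omega\le2g,\\
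G\text{ embeds into }N_k&\iff \rk\omega<k,\text{ or }\rk\omega=k\text{ and }w\ne0 .
\end{aligned}
\end{equation}
For sufficiency, take the connected sum of the capped components and add handles or crosscaps. For necessity, note that $\omega$ is pulled back from $H_1(S;\F)$, and that $Z(G)\to H_1(S;\F)$ is onto if $\rk\omega$ equals the Euler genus of $S$.

For $t\ge1$ let
\[
\Delta_t(x_1,\dots,x_t)=\det\big(\omega(x_i,x_j)\big)_{i,j=1}^t .
\]
We call a family \emph{$t$-heavy} if $\Delta_t$ is not identically zero on the cycle space of its union. It is \emph{minimally} $t$-heavy if in addition no proper subfamily is $t$-heavy.

\begin{proposition}\label{prop}
Let $\GG$ be a $t$-heavy family.
\begin{enumerate}
\item[(i)] Each backbone $D$ lies in a $t$-heavy subfamily with at most $|D|+2t$ members.
\item[(ii)] If $\GG$ is minimally $t$-heavy, then $|\GG|\le 2t+2\alpha(\GG)-1$. If equality holds and $t\ge2$, then $t=2$, $|\GG|=5$, and $\bigcup\GG$ is non-orientable.
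\end{enumerate}
\end{proposition}

Part (i) develops the observation of~\cite{cmrs} that, once a dominating member is contracted, homology is generated by cycles lying in two members. The inequality in (ii) then follows from an argument of Duchet and Meyniel~\cite{dm}. The main work is the case of equality. Its last step resembles van Kampen's obstruction for $K_5$~\cite{vk}. For related uses of the intersection form see~\cite{fk,ks}, and for a counterpart of~\eqref{eq:crit} in terms of excluded ribbon graph minors see Moffatt~\cite{moffatt}.

We prove Proposition~\ref{prop} in Section~\ref{sec:prop}, Theorems~\ref{thm:main} and~\ref{thm:pair} in Section~\ref{sec:thm}, and Theorem~\ref{thm:unsigned} in Section~\ref{sec:unsigned}.

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

In the expansion of a symmetric determinant over $\F$, the terms of a permutation and of its inverse cancel unless the permutation is an involution. As $z^2=z$ in $\F$, we get
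\begin{equation}\label{eq:inv}
\Delta_t(x_1,\dots,x_t)=\sum_{\sigma^2=\mathrm{id}}\ \prod_{i=\sigma(i)}w(x_i)\prod_{i<\sigma(i)}\omega(x_i,x_{\sigma(i)}).
\end{equation}
Thus $\Delta_t$ is \emph{multilinear}. It is also symmetric, and it vanishes when two arguments coincide.

Let $V$ be the vertex set of $\Gamma$, and write $G_i$ for the member $i\in V$. For $I\subseteq V$, let $Z_I$ be the cycle space of $\bigcup_{i\in I}G_i$ and let $\alpha(I)$ be the independence number of $\Gamma[I]$. Put $Z=Z_V$ and $\alpha=\alpha(V)$.

Choose a root in each $G_i$, and for each vertex $p$ of $G_i$ choose a path $P_i(p)$ in $G_i$ from the root to $p$. For each edge $ij$ of $\Gamma$ choose a common vertex $p_{ij}$ of $G_i$ and $G_j$, and put $\lambda(ij)=P_i(p_{ij})+P_j(p_{ij})$. This defines a linear map $\lambda\colon Z(\Gamma)\to Z$, which sends $Z(\Gamma[I])$ into $Z_I$.

\begin{lemma}\label{lem:span}
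\begin{enumerate}
\item[(a)] $Z$ is spanned by the image of $\lambda$ and the spaces $Z_I$, where $I$ is a vertex or an edge of $\Gamma$.
\item[(b)] If $D$ is a backbone, then $Z$ is spanned by the spaces $Z_{D\cup\{u,v\}}$ with $u,v\in V$.
\item[(c)] If $\Gamma$ is connected, then each nonempty connected set $U\subseteq V$ lies in a backbone of size at most $|U|+2(\alpha-\alpha(U))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p_0e_1p_1\dots e_mp_m$ be a closed walk, with $e_l$ in $G_{i_l}$ and indices taken modulo $m$. Then
\[
\sum_l e_l=\sum_l\big(P_{i_l}(p_{l-1})+e_l+P_{i_l}(p_l)\big)+\sum_l\big(P_{i_l}(p_l)+P_{i_{l+1}}(p_l)\big).
\]
The $l$th term of the first sum on the right lies in $Z_{\{i_l\}}$. The $l$th term of the second is zero if $i_l=i_{l+1}$, and otherwise differs from $\lambda(i_li_{l+1})$ by an element of $Z_{\{i_l,i_{l+1}\}}$. The edges $i_li_{l+1}$ form a closed walk in $\Gamma$, which proves (a).

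(b) Each component of $\Gamma$ has a spanning tree in which all vertices outside $D$ are leaves. Its fundamental cycles have at most two vertices outside $D$. Now use (a).

(c) This is the argument of~\cite{dm}. While $U$ is not dominating, add to it a vertex at distance two from $U$, together with an intermediate vertex. Each step keeps $U$ connected and increases $\alpha(U)$.
\end{proof}

The case of equality is settled by the next two lemmas. In both, $t\ge2$ and $\GG$ is minimally $t$-heavy. We let $K$ be the subspace of all $x\in Z$ for which $\Delta_t(x,\cdot,\dots,\cdot)$ is identically zero.

\begin{lemma}\label{lem:complete}
If $\Gamma$ is connected and $|\GG|=2t+2\alpha-1$, then $\Gamma$ is complete and $Z=K+\lambda(Z(\Gamma))$.
\end{lemma}

\begin{lemma}\label{lem:five}
If $\Gamma=K_{2t+1}$ and $Z=K+\lambda(Z(\Gamma))$, then $t=2$ and $\bigcup\GG$ is non-orientable.
\end{lemma}

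\begin{proof}[Proof of Proposition~\ref{prop}, assuming Lemmas~\ref{lem:complete} and~\ref{lem:five}]
By multilinearity and Lemma~\ref{lem:span}(b), $\Delta_t$ is nonzero on some $t$-tuple in which each entry uses at most two members outside $D$. This gives (i).

Suppose that $\Gamma$ has $c$ components. Applying Lemma~\ref{lem:span}(c) to a single vertex of each, we obtain a backbone of size at most $2\alpha-c$. So a minimally $t$-heavy family has at most $2t+2\alpha-c$ members. If it has $2t+2\alpha-1$ members, then $c=1$, and for $t\ge2$ the two lemmas finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
We claim that every connected set $U\subseteq V$ satisfies
\begin{equation}\label{eq:key}
Z_U\not\subseteq K\quad\Longrightarrow\quad |U|\ge2\alpha(U)+1 .
\end{equation}
Take $x\in Z_U\setminus K$, and a backbone $D\supseteq U$ as in Lemma~\ref{lem:span}(c). By Lemma~\ref{lem:span}(b), we can complete $x$ to a tuple on which $\Delta_t$ is nonzero using at most $2(t-1)$ members outside $D$. By minimality, $2t+2\alpha-1\le|U|+2(\alpha-\alpha(U))+2(t-1)$, which is~\eqref{eq:key}.

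In particular, $Z_U\subseteq K$ if $U$ is a vertex or an edge of $\Gamma$. By Lemma~\ref{lem:span}(a), $Z=K+\lambda(Z(\Gamma))$. Also $\dim Z/K\ge t\ge2$, since $\Delta_t$ induces a nonzero alternating $t$-linear form on $Z/K$.

Call a cycle $C$ of $\Gamma$ \emph{essential} if $\lambda(C)\notin K$, and let $C$ be a shortest essential cycle. It has no chord, because a cycle with a chord is a sum of two shorter cycles. By~\eqref{eq:key} its length is odd, say $2m+1$.

Let $x\notin C$ have a neighbour on $C$. Applied to $V(C)\cup\{x\}$, \eqref{eq:key} shows that the non-neighbours of $x$ on $C$ contain no independent set of size $m$. So $x$ has at least two neighbours on $C$, and they divide $C$ into arcs. The cycles formed by $x$ with these arcs add up to $C$, so one of them, $C'$, is essential. Its arc has at least $2m-1$ edges, and therefore all neighbours of $x$ on $C$ lie among three consecutive vertices. If $x$ had only two neighbours there, its non-neighbours would contain an independent set of size $m$. Thus $x$ has exactly three neighbours on $C$, they are consecutive, and $C'$ arises from $C$ by replacing one vertex $\pi(x)$ with $x$.

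The cycle $C'$ is also a shortest essential cycle. So each vertex $y$ outside $C\cup C'$ has zero or three neighbours on $C$, and zero or three on $C'$. These two numbers differ by at most one, so they are equal. Hence $y$ is adjacent to $x$ if and only if it is adjacent to $\pi(x)$. It follows that $x$ and $\pi(x)$ have the same closed neighbourhood in $\Gamma$.

Put $\pi(x)=x$ for $x\in C$. We have shown that the set of vertices on or adjacent to $C$ is closed under taking neighbours. So it is all of $V$, and $\pi$ is defined everywhere.

If $m=1$, every vertex of $C$ is adjacent to all other vertices of $\Gamma$. Then the same holds for every vertex, and $\Gamma$ is complete. Suppose that $m\ge2$, so that no triangle is essential. For every edge $xy$ of $\Gamma$, the closed walk $x,y,\pi(y),\pi(x),x$ lies in a clique, and so it is a sum of triangles. Summing over the edges of any cycle shows that this cycle is congruent, modulo triangles, to $0$ or to $C$. Hence $\dim Z/K\le1$, a contradiction.
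\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:five}]
Write $[abc]$ for the image under $\lambda$ of the triangle $abc$. For each $r\in V$, the elements $[rab]$ span $Z$ modulo $K$. By minimality,
\[
\varphi(r,a_1,b_1,\dots,a_t,b_t):=\Delta_t([ra_1b_1],\dots,[ra_tb_t])
\]
vanishes unless its $2t+1$ arguments are all the vertices of $\Gamma$. So $\varphi=1$ for some ordering of $V$.

We claim that $\varphi=1$ for every ordering. Clearly $\varphi$ is unchanged by permuting the pairs $a_ib_i$ and by exchanging the two vertices of a pair. For $i\ge2$ we have
\[
[ra_ib_i]=[a_1a_ib_i]+[ra_1a_i]+[ra_1b_i].
\]
Substituting either of the last two terms for $[ra_ib_i]$ leaves $b_i$ or $a_i$ unused, and so gives zero. We may therefore replace $[ra_ib_i]$ by $[a_1a_ib_i]$ for $i=2,\dots,t$ in turn. This shows that $\varphi$ is unchanged by exchanging $r$ and $a_1$. These exchanges generate all permutations, and the claim follows.

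Fix $r$, and identify each edge $ab$ of $\Gamma-r=K_{2t}$ with $[rab]$. Then $\Delta_t$ is nonzero on $t$ edges exactly when they form a perfect matching. We distinguish three cases.

\smallskip
\emph{Case 1: $t\ge3$ is odd.} For all $x_0,\dots,x_t\in Z$,
\[
\sum_{i=0}^t w(x_i)\,\Delta_t(x_0,\dots,\widehat{x_i},\dots,x_t)=0 .
\]
Indeed, by~\eqref{eq:inv} each involution of $\{0,\dots,t\}$ contributes once for each of its fixed points, and it has an even number of them. Let $x_0$ be any edge, and let $x_1,\dots,x_t$ be a perfect matching not containing it. Only the term $i=0$ can survive, so $w(x_0)=0$. Hence the Gram matrix of a perfect matching is alternating of odd order. It is therefore singular, a contradiction.

\smallskip
\emph{Case 2: $t\ge4$ is even.} We have $\Delta_2(x,y)=\omega(x,y)+w(x)w(y)$. A set of even size has an odd number of partitions into pairs, so~\eqref{eq:inv} gives
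\begin{equation}\label{eq:pf}
\Delta_t(x_1,\dots,x_t)=\sum_{\Pi}\ \prod_{\{i,j\}\in \Pi}\Delta_2(x_i,x_j),
\end{equation}
where $\Pi$ ranges over the partitions of $\{1,\dots,t\}$ into pairs. Consequently
\[
\sum_{i=1}^t\Delta_2(y,x_i)\,\Delta_t(y,x_1,\dots,\widehat{x_i},\dots,x_t)=0,
\]
because each product containing $\Delta_2(y,x_i)\Delta_2(y,x_j)$ occurs once for $i$ and once for $j$. Let $y$ and $x_1$ be distinct edges. As $t\ge3$, there is a perfect matching $y,x_2,\dots,x_t$ not containing $x_1$. Only the term $i=1$ can survive, so $\Delta_2(y,x_1)=0$. By~\eqref{eq:pf}, $\Delta_t$ then vanishes on perfect matchings, a contradiction.

\smallskip
\emph{Case 3: $t=2$ and $\bigcup\GG$ is orientable.} Here $\Delta_2=\omega$, so by minimality any four members embed into the sphere. Orient the ribbon surface and pass to integer homology, with $\lambda(ij)=P_i(p_{ij})-P_j(p_{ij})$ and $[abc]=\lambda(ab)+\lambda(bc)+\lambda(ca)$. Two triangles that together use at most four members have algebraic intersection number zero. For an ordering $r,a,b,a',b'$ of $V$, let
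\[
\psi(r,a,b,a',b')=[rab]\cdot[ra'b']\in\mathbb Z .
\]
This integer is odd, since it reduces to $\varphi$ modulo two. It changes sign when $a,b$ or $a',b'$ are exchanged. From $[aa'b']=[ra'b']+[raa']-[rab']$ we get $[arb]\cdot[aa'b']=-[rab]\cdot[ra'b']$. So $\psi$ changes sign when $r,a$ are exchanged, and likewise for $r,a'$. Thus every transposition changes its sign. The permutation $(a\,a')(b\,b')$ is even, so it preserves $\psi$. But it also negates $\psi$, because the intersection number is skew-symmetric. Hence $\psi=0$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:pair}}\label{sec:thm}

\subsection{Upper bounds}

Write $\kappa=\kappa(S)$, and note that $\kappa\ge2$. Let $\GG$ be a family with $d(\GG)\le d$ and $\alpha(\GG)\le\alpha$ that is not embeddable into $S$. Choose $t\le\kappa$ as follows:
\begin{itemize}
\item if $S=S_g$ and $w\ne0$, let $t=1$;
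\item if $S=S_g$ and $w=0$, let $t=2g+2$;
\item if $S=N_k$ and $w\ne0$, let $t=k+1$;
\item if $S=N_k$ and $w=0$, let $t$ be the even element of $\{k,k+1\}$.
\end{itemize}
Modulo its radical, a symmetric form over $\F$ has a symplectic basis if it is alternating, and an orthonormal basis otherwise. So~\eqref{eq:crit} shows in each case that $\GG$ is $t$-heavy. It also shows that no $t$-heavy subfamily is embeddable into $S$.

Proposition~\ref{prop}(i) gives such a subfamily with at most $2\kappa+d$ members. It can be chosen to contain a given smallest backbone, so for $d=1$ it is a subarrangement in the sense of~\cite{cmrs}.

Now take a minimally $t$-heavy subfamily. Its independence number is at most $\alpha$. By Proposition~\ref{prop}(ii), it has at most $2\kappa+2\alpha-2$ members, unless $t=\kappa=2$ and it is a non-orientable family with five members. In that event $S=N_1$, since for $S=S_0$ we chose $t=2$ only when $w=0$. Finally, $5\le2\kappa+2\alpha-2$ whenever $\alpha\ge2$. This proves the upper bounds in both theorems.

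\subsection{Tightness of the bounds}

We need non-embeddable families with $h$ members all of whose proper subfamilies are embeddable. They all come from one construction.

Start with circles on the sphere whose union is connected. Add some arcs, called \emph{links}, each joining two different circles. The links have distinct ends and meet the circles only at these ends, but they may cross one another. Regard the result as a ribbon graph $X$, in which the crossings between links are not vertices and some links are declared twisted.

Close up each link $e$ to a cycle $c_e$ by a path in the circles. Two closed curves in general position on the sphere cross an even number of times. Hence the cycles contained in the circles lie in the radical of $\omega$, and for $e\ne e'$ the value $\omega(c_e,c_{e'})$ is the parity of the number of crossings of $e$ with $e'$. Also $\omega(c_e,c_e)=1$ exactly when $e$ is twisted. We call $(\omega(c_e,c_{e'}))$ the \emph{link matrix}. By~\eqref{eq:crit}, it determines the surfaces into which $X$ embeds.

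We then turn each link, joining circles $u$ and $v$, into a \emph{chain} drawn inside its band. Push a finger from $u$ and a finger from $v$ into the band. Either let the two fingers cross twice, or connect them by a row of $j\ge1$ small new circles, called \emph{beads}, in which consecutive curves cross twice. This gives a family of pseudocircles in the ribbon surface of $X$, with two properties.
\begin{itemize}
\item Every cycle of $X$ is homotopic to a closed walk in the family. So the intersection form of the family has the same rank as that of $X$.
\item If a curve is deleted, what remains of each chain through it lies in at most two discs, each attached along a single arc. So the remaining family embeds wherever $X$ does after we delete that curve (unless it is a bead) and the links of those chains.
\end{itemize}

\paragraph{The general example.}
Take $\kappa$ great circles in general position, and replace the $i$th by two close parallel copies $u_i,v_i$. Any two of these $2\kappa$ circles cross twice, except for the pairs $u_i,v_i$. Join $u_i$ to $v_i$ by a short link $e_i$ across the thin annulus between them, as follows.

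If $S=N_k$, make the links pairwise disjoint and twisted. The link matrix is the identity matrix of order $k+1$. If $S=S_g$, group the indices in pairs. For each pair $i,i'$, draw $e_i$ and $e_{i'}$ untwisted and crossing once, in a small quadrilateral where the two annuli overlap. The link matrix consists of $g+1$ blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In both cases, \eqref{eq:crit} shows that $X$ is not embeddable into $S$, but that every $X-e_i$ is.

Let $j=\min\{d,2\alpha-2\}$. If $j=0$, turn all links into chains without beads. We obtain an arrangement of $2\kappa$ pseudocircles.

If $j\ge1$, first let $u_1$ and $v_1$ cross twice in an unused face between them. This does not affect the link matrix. Then put $j$ beads $x_1,\dots,x_j$ on $e_1$, and none on the other links. The intersection graph is $K_{2\kappa}$ together with a path $u_1x_1\dots x_jv_1$. Its independence number is at most $1+\lceil j/2\rceil\le\alpha$, and $\{u_1,x_1,\dots,x_{j-1}\}$ is a backbone of size $j\le d$.

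In either case the family has $2\kappa+j$ members and is not embeddable into $S$. Every member lies on the chain of some $e_i$, so every proper subfamily is embeddable.

\paragraph{The exceptional example.}
Let $p$ be the equator, and let $b_1,\dots,b_4$ be disjoint small circles centred on it, in this order, with indices modulo four. We draw six links outside the small circles. In the southern hemisphere, draw untwisted links $b_1b_3$ and $b_2b_4$, crossing once. In the northern hemisphere, draw twisted links $e_i$ from $b_i$ to $b_{i+1}$, so that $e_{i-1}$ and $e_i$ cross once near $b_i$ and there are no other crossings. Make the picture invariant under a quarter turn. Turning the links into chains without beads gives an arrangement of five pseudocircles.

The two southern links already give rank two, so this arrangement is not embeddable into $N_1$. If some $b_i$ is deleted, one southern link and two consecutive northern links remain. Their link matrix is $(0)\oplus\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, which has rank one and is not alternating. So these four curves embed into $N_1$.

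If $p$ is deleted, shrink each $b_i$ to a vertex $i$. We get a ribbon graph $K_4$ with rotation $(i+2,i+1,i-1)$ at $i$, for a suitable orientation of the sphere, and with the cycle $1234$ twisted. Reversing the vertices $2$ and $4$ removes all twists and gives the rotations
\[
1\colon(2,4,3),\qquad 2\colon(1,3,4),\qquad 3\colon(1,4,2),\qquad 4\colon(1,2,3).
\]
The faces are $123$, $142$, $134$ and $243$, so this graph is planar. Thus any four of the five curves embed into $N_1$. This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:pair}.\qed

\section{Proof of Theorem~\ref{thm:unsigned}}\label{sec:unsigned}

Let $A$ be an unsigned arrangement. At each vertex there are two rotations in which the curves cross, and they are reverses of each other. Fix one at each vertex. Since a reversal can be traded for twists, $A$ is realizable in $S$ if and only if some set $T$ of twisted edges gives a ribbon graph embeddable into $S$. We call every edge set $T$ a \emph{realization}. It restricts to each subarrangement $B$: an edge of $B$ is twisted if it contains an odd number of edges of $T$.

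Let $\omega_T$ be the intersection form of $T$, on the cycle space $Z$ of the graph. We write $+$ for symmetric difference. A half-twist makes every two strands in a band cross once more, so
\[
\omega_{T+P}=\omega_T+\beta_P,\qquad\text{where }\ \beta_P(x,y)=|x\cap y\cap P|\bmod2 .
\]

Let $k$ be the Euler genus of $S$. A surface is \emph{smaller} than $S$ if it has smaller Euler genus and is orientable whenever $S$ is. The proof rests on the following rigidity statement.

\begin{lemma}\label{lem:few}
There is a number $N\le2^{O((k+1)^3)}$, depending only on $k$, with the following property. An unsigned arrangement that is realizable in no surface smaller than $S$ has at most $N$ realizations embeddable into $S$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:unsigned}, assuming Lemma~\ref{lem:few}]
We use induction on $k$. Suppose that $A$ is not realizable in $S$ but that all its proper subarrangements are. We must bound $|A|$, and we may assume $|A|\ge5$.

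The arrangement $A$ is realizable in no smaller surface. By induction, it has a subarrangement $B_0$ with the same property and of bounded size. Indeed, it suffices to take the union of at most two witnesses, one for the largest smaller surface of each orientability type. For $k=0$ take $B_0=\emptyset$.

For each curve $j\notin B_0$, choose a realization $T_j$ of $A-j$ embeddable into $S$. Say that $i$ and $j$ \emph{clash} if $T_i$ and $T_j$ have different restrictions to $A-i-j$. An edge \emph{involves} at most three curves: its own, and those that cross it at its ends. So if $i$ and $j$ clash, then $T_i$ and $T_j$ already differ on a set $W_{ij}$ of at most three curves, not containing $i$ or $j$.

\smallskip
\emph{Among any $2\kappa(S)+2$ curves outside $B_0$, two clash.} Suppose that $J$ is a set of this size without clashes, and note that $|J|\ge6$. Twist each edge of $A$ as it is twisted in $T_i$, for any $i\in J$ that the edge does not involve. The choice of $i$ is irrelevant, so this defines a realization $T$ of $A$.

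Let $j\in J$, and let $e$ be an edge of $A-j$. Choose $i\in J\setminus\{j\}$ not involved in $e$. Then $e$ is a union of edges of $A$ not involving $i$. So $T$ agrees on $e$ with $T_i$, and hence with $T_j$. Thus $T$ restricts to $T_j$ for every $j\in J$. Any $2\kappa(S)+1$ curves omit a member of $J$, so with the twists $T$ they embed into $S$. By Theorem~\ref{thm:pair}, $T$ itself embeds into $S$, a contradiction.

\smallskip
\emph{With $s=N+1$, there are no $2s^3+2$ pairwise clashing curves.} Suppose that there are $M=2s^3+2$ such curves, and choose a uniformly random set $J$ of $s$ of them. The expected number of pairs $(\{i,j\},l)$ with $i,j,l\in J$ and $l\in W_{ij}$ is at most
\[
3\binom M2\frac{s^3}{M(M-1)(M-2)}=\frac34 .
\]
So some $J$ is disjoint from $W_{ij}$ for all $i,j\in J$. The $T_j$ with $j\in J$ then restrict to $N+1$ distinct realizations of $A-J$, all embeddable into $S$. As $A-J$ contains $B_0$, this contradicts Lemma~\ref{lem:few}.

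\smallskip
By Ramsey's theorem, $|A|-|B_0|\le(M+2\kappa(S))^{2\kappa(S)+1}\le2^{O((k+1)^4)}$. Together with the inductive bound on $|B_0|$, this proves the theorem.
\end{proof}

We now prepare the proof of Lemma~\ref{lem:few}. All edge cuts of an unsigned arrangement have even size, and
\begin{equation}\label{eq:cut}
\text{a cut with at most $2s$ edges has a side with at most $s(s-1)$ vertices.}
\end{equation}
Indeed, at most $s$ curves meet both sides. The other curves intersect pairwise, so they all lie on one side. Every vertex on the opposite side is then a crossing of two curves that meet both sides. In particular, the graph is $4$-edge-connected.

\begin{lemma}\label{lem:rank}
Every edge set $P$ of an unsigned arrangement satisfies $|P|\le27\rk\beta_P$.
\end{lemma}

\begin{proof}
Contract all edges outside $P$, obtaining a connected graph $Q$ with $q$ vertices and edge set $P$. The map $x\mapsto x\cap P$ sends $Z$ onto $Z(Q)$. So $r:=\rk\beta_P$ is the rank of the standard dot product on $Z(Q)$. The radical of this product consists of the cuts of $Q$ that lie in $Z(Q)$, the bicycles of~\cite{rr}. The cut of a vertex set lies in $Z(Q)$ exactly when the indicator vector of the set is in the kernel of the Laplacian $L$ of $Q$ over $\F$. Hence the radical has dimension $q-\rk L-1$. As $\dim Z(Q)=|P|-q+1$, we get
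\[
r=a+b+2,\qquad\text{where }a=|P|-2q\text{ and }b=\rk L .
\]
If $q=1$, then $r=|P|$. Assume that $q\ge2$. Each vertex of $Q$ is incident with an even number, at least four, of non-loop edges. So $L$ has zero diagonal, and $\sum_v(\deg v-4)=2a\ge0$. In particular $r\ge2$.

Call a vertex \emph{bad} if its degree exceeds four or its column of $L$ is nonzero, and \emph{good} otherwise. At most $a$ vertices have degree above four. The row space of $L$ is spanned by $b$ rows, which together have at most $4b+2a$ nonzero entries. So there are at most $3a+4b\le4r$ bad vertices, and their degrees add up to at most $16r+2a\le18r$.

A good vertex has degree four, and is joined to each neighbour by an even number of edges. Suppose that $q\ge6$. A connected set of three good vertices would define a cut with at most four edges and at least three vertices on each side, contrary to~\eqref{eq:cut}. So each component of the subgraph induced by the good vertices has at most two vertices. Each such component sends at least four edges to bad vertices. Hence there are at most $9r$ good vertices, and $q\le13r$. This inequality also holds if $q\le5$. Therefore $|P|=2q+a\le27r$.
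\end{proof}

For an edge set $F$, let $F^*$ be the linear form $x\mapsto|x\cap F|\bmod 2$ on $Z$. It is zero exactly when $F$ is a cut.

\begin{lemma}\label{lem:class}
Let $F_1,\dots,F_m$ be pairwise disjoint edge sets of size at most $c$ in an unsigned arrangement. If $F_1^*=\dots=F_m^*\ne0$, then $m\le R:=2c\cdot4^{c^2+1}$.
\end{lemma}

\begin{proof}
After deleting cuts from the $F_i$, we may assume that none of them contains a nonempty cut. For $j\ge2$, the set $F_1\cup F_j$ is a nonempty cut. By~\eqref{eq:cut}, it has a side with at most $c^2$ vertices. Let $U$ be a component of the subgraph induced by that side. The edges leaving $U$ form a nonempty cut contained in $F_1\cup F_j$, so they include edges of both $F_1$ and $F_j$. Thus some edge of $F_j$ has an end at distance less than $c^2$ from an end of an edge of $F_1$. The graph is $4$-regular, so at most $R$ edges have this property, counting those of $F_1$.
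\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Every realization $T$ embeddable into $S$ has $\rk\omega_T=k$, since otherwise it would embed into a smaller surface. Fix one such realization $T_*$. Then $\beta_{T+T_*}=\omega_T+\omega_{T_*}$ has rank at most $2k$, so $|T+T_*|\le c:=54k$ by Lemma~\ref{lem:rank}. For $k=0$ we may thus take $N=1$. For $k\ge1$, put $m=2^{k+c}R+2$ and $N=c!\,m^c\le2^{O(k^3)}$.

Suppose that more than $N$ realizations embed into $S$. We apply the Erd\H{o}s--Rado sunflower lemma~\cite{er}: among more than $c!\,m^c$ distinct sets of size at most $c$, there are $m$ whose pairwise intersections all equal one set $Y$. Applying it to the sets $T+T_*$ and putting $T_0=T_*+Y$, we obtain pairwise disjoint sets $P_1,\dots,P_m$ such that every $T_0+P_i$ embeds into $S$. These sets have size at most $c$, and at most one is empty.

Let $W$ be the space of linear forms $\omega_{T_0}(x,\cdot)$ with $x\in Z$. Since $\omega_{T_0}=\omega_{T_*}+\beta_Y$, we have $\dim W\le k+c$. By Lemma~\ref{lem:class} and the choice of $m$, some nonempty $P=P_i$ has no subset $F$ with $F^*\in W\setminus\{0\}$.

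The forms $\beta_P(x,\cdot)=(x\cap P)^*$ therefore span a space that meets $W$ trivially. Hence the radical of $\omega_{T_0}+\beta_P$ is the intersection of the two radicals. By symmetry these are the annihilators of the two spaces, so the ranks add:
\[
k=\rk\omega_{T_0+P}=\rk\omega_{T_0}+\rk\beta_P>\rk\omega_{T_0}.
\]
The last inequality follows from Lemma~\ref{lem:rank}.

If $S$ is orientable, then $\omega_{T_0+P}$ is alternating, so $\omega_{T_0}(x,x)=P^*(x)$ for all $x$. This linear form vanishes on the radical of $\omega_{T_0}$, and hence lies in $W$. By the choice of $P$ it is zero, so $T_0$ is orientable. In all cases $T_0$ embeds into a surface smaller than $S$, a contradiction.
\end{proof}

\section{Concluding remarks}

The final section of~\cite{cmrs} considers \emph{$m$-arrangements}, that is, families whose intersection graph is connected and has a dominating set of size at most $m$. It observes that such a family has a backbone of size at most $3m-2$, and deduces the bound $4g+3m+2$ for $S_g$. Theorem~\ref{thm:main} gives $2\kappa(S)+3m-2$ for every surface. This is optimal, because our general example with $j=3m-2$ beads is dominated by $u_1,x_3,x_6,\dots,x_{3m-3}$.

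In Theorem~\ref{thm:unsigned}, it would not suffice to assume that one curve crosses all the others. Place an odd number $n\ge5$ of disjoint small circles $b_1,\dots,b_n$ along the equator, which divides each $b_i$ into arcs $A_i$ and $B_i$. Prescribe that $A_i$ crosses $B_{i+1}$ twice, with indices modulo $n$, in the order given by pushing two fingers together in either hemisphere. On the sphere the arcs $A_i$ would have to alternate between the hemispheres, which is impossible. After any $b_i$ is deleted, they can alternate.

Unlike Theorems~\ref{thm:main} and~\ref{thm:pair}, Theorem~\ref{thm:unsigned} comes with no matching lower bound. We have not determined the least possible $f(S)$, and we do not know whether it is polynomial, or even linear, in the Euler genus.

\end{document}
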